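\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{propo}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}

\title{\textbf{Global Controllability of the Nonlinear Monodomain Equations\\
with Moving Controls that Sweep the Domain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monodomain equations in dimension $N\le3$ with a control whose support depends
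on time. For the FitzHugh--Nagumo model we prove \emph{global} exact controllability to
trajectories, in any time, assuming only that the control region is open and visits every point
of the closed domain. Under a mild condition on the boundary of the region, this is also
necessary, even for local controllability. The proof stores high-frequency oscillations in the
recovery variable. Through the cubic term they act as an arbitrary source after the control has
left. For the Rogers--McCulloch model the same condition gives global controllability to rest
and, for connected regions, local controllability to every trajectory. In the geometry
considered by Kunisch and Souza, global controllability to trajectories holds for both models.
\end{abstract}

\noindent{\bf Keywords:} global exact controllability to trajectories, monodomain equations,
moving controls, FitzHugh--Nagumo model, Rogers--McCulloch model, saturation.

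\section{Introduction}

This paper asks how a stimulation current has to move in order to control the electrical
activity of cardiac tissue. We first recall the model and state the results. The end of the
section compares them with earlier work, in particular on heat equations with memory.

In the monodomain model the tissue is described by the transmembrane voltage $v$ and a recovery
variable $w$. The voltage spreads from cell to cell by diffusion. The recovery variable records
the local state of the membrane and does not diffuse, and this is the obstacle to
controllability.

Let $\Om\subset\R^N$, $1\le N\le3$, be a bounded connected open set with smooth boundary and
outward normal $\nu$. Let $T>0$ and $Q=\Om\times(0,T)$. The conductivity $\sigma(x)$ is a
symmetric positive definite matrix of class $C^2(\Ob)$; class $C^1$ is enough if $N=1$. We
consider
\begin{equation}\label{sys}
\left\{\begin{array}{lcl}
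v_t-\nabla\cdot(\sigma\nabla v)+\I(v,w)=I+h&\text{in}&Q,\\[2pt]
w_t+\kappa w=\gamma v&\text{in}&Q,\\[2pt]
\sigma\nabla v\cdot\nu=0&\text{on}&\partial\Om\times(0,T),\\[2pt]
v(\cdot,0)=v_0,\quad w(\cdot,0)=w_0&\text{in}&\Om.
\end{array}\right.
\end{equation}
Here $I\in L^\infty(Q)$ is a given stimulation and $h\in L^2(Q)$ is the control. With
$f(v)=bv(v-a)(v-1)$, the ionic current is that of FitzHugh--Nagumo \cite{FN} or that of
Rogers--McCulloch \cite{RM}:
\[
\text{(FN)}\quad \I(v,w)=f(v)+cw,\qquad\qquad\text{(RM)}\quad \I(v,w)=f(v)+cvw .
\]
The constants $a,b,c,\gamma,\kappa$ are positive. We write $A=-\nabla\cdot(\sigma\nabla\,\cdot)$,
with domain $H^2_\nu=\{u\in H^2(\Om):\sigma\nabla u\cdot\nu=0\text{ on }\partial\Om\}$.

Initial data are taken in $L^2(\Om)\times L^\infty(\Om)$. By a solution we mean a weak solution
with
\[
v\in C([0,T];L^2(\Om))\cap L^2(0,T;H^1(\Om))\cap L^4(Q)\cap L^1(0,T;L^\infty(\Om)).
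\]
There is at most one, see Section~\ref{s:reg}. A \emph{trajectory} $(\bar v,\bar w)$ is a
solution with $h=0$, and $(\bar v_0,\bar w_0)$ denotes its initial state. The control region is
a set $\om\subset\Ob\times(0,T)$ with sections $\om(t)$. We say that $(v_0,w_0)$ \emph{can be
steered to} $(\bar v,\bar w)$ if, for some $h\in L^2(Q)$ vanishing outside $\om$, system
\eqref{sys} has a solution with $(v,w)(\cdot,T)=(\bar v,\bar w)(\cdot,T)$.

\begin{Assumption}[sweeping]\label{A}
The set $\om$ is relatively open in $\Ob\times(0,T)$, and $\bigcup_{0<t<T}\om(t)=\Ob$.
\end{Assumption}

This allows a small ball travelling through the tissue. It also allows an array of overlapping
electrodes, each switched on once, in any order and with arbitrary pauses. Our main theorem
needs nothing else.

\begin{thm}\label{t:FN}
Consider the model \textup{(FN)} and let $\om$ satisfy Assumption~\ref{A}. Let
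$(\bar v,\bar w)$ be any trajectory. Then every $(v_0,w_0)$ with $v_0\in L^2(\Om)$ and
$w_0-\bar w_0\in H^2_\nu$ can be steered to $(\bar v,\bar w)$.
\end{thm}

We say that $\om$ \emph{separates} if there is a continuous $\theta_0:\Ob\times[0,T]\to[0,1]$
with $\theta_0(\cdot,0)=0$, $\theta_0(\cdot,T)=1$ and $\{0<\theta_0<1\}\subset\om$.

\begin{thm}\label{t:RM}
Consider the model \textup{(RM)} and let $\om$ satisfy Assumption~\ref{A}. Let $(\bar v,\bar w)$
be a trajectory, $v_0\in L^2(\Om)$ and $w_0-\bar w_0\in H^2_\nu$. Then $(v_0,w_0)$ can be steered
to $(\bar v,\bar w)$ in each of the following cases:
\begin{enumerate}
\item[a)] $\om$ separates;
\item[b)] $I=0$ and $(\bar v,\bar w)=(0,0)$;
\item[c)] $\om$ is connected and $\|v_0-\bar v_0\|_{L^2}+\|w_0-\bar w_0\|_{H^2}\le\delta$, where
$\delta>0$ depends on $\om$ and on the trajectory.
\end{enumerate}
\end{thm}

In the opposite direction, let $m_\om(x)=|\{t:(x,t)\in\om\}|$ be the time for which $x$ is
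covered.

\begin{thm}\label{t:nec}
Consider either model. Let $\om$ be measurable with $\operatorname{ess\,inf}_\Om m_\om=0$, and
let $(\bar v,\bar w)$ be a trajectory with $\bar v_0\in H^1(\Om)$. Then there is
$z_0\in H^2_\nu$ such that $(\bar v_0,\bar w_0+\mu z_0)$ cannot be steered to $(\bar v,\bar w)$
for any $\mu\ne0$.
\end{thm}

\begin{cor}\label{c:iff}
Let $\om$ be relatively open, and suppose that $\{t:(x,t)\in\overline\om\setminus\om\}$ has
measure zero for every $x\in\Ob$. For the model \textup{(FN)} the following are equivalent:
\begin{enumerate}
\item[a)] $\om$ satisfies Assumption~\ref{A};
\item[b)] the conclusion of Theorem~\ref{t:FN} holds for every trajectory;
\item[c)] for some trajectory with $\bar v_0\in H^1(\Om)$, all data close to
$(\bar v_0,\bar w_0)$ in the $L^2\times H^2_\nu$ distance can be steered to it.
\end{enumerate}
For the model \textup{(RM)} with $I=0$, property \textup{a)} holds if and only if all data in
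$L^2(\Om)\times H^2_\nu$ can be steered to rest.
\end{cor}

The hypothesis on $\overline\om\setminus\om$ holds, for example, for a ball whose centre follows
a polygonal path at constant speed. The requirement $w_0-\bar w_0\in H^2_\nu$ cannot be dropped,
see \eqref{moment}.

\begin{rmq}
Some questions remain. For (RM) we do not prove the full analogue of Theorem~\ref{t:FN}: global
controllability to a nonzero trajectory from a region that does not separate is left open. We
do not decide the case of regions with $\operatorname{ess\,inf}m_\om>0$ that violate
Assumption~\ref{A}. The proof of Theorem~\ref{t:FN} gives no useful bound on the control.
\end{rmq}

Eliminating $w$ turns \eqref{sys} into a heat equation with memory. Such equations are in
general not null controllable from a fixed region \cite{GI}. Moving controls were used for a
damped wave equation in \cite{MRR}. Carleman inequalities adapted to them were developed in
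\cite{CSRZ} and applied to linear equations with memory in \cite{CSZZ}. These inequalities
require topological conditions on the complement of $\om(t)$. For the linear heat equation with
an analytic memory kernel, Wang, Zhang and Zuazua \cite{WZZ} showed that
$\operatorname{ess\,inf}m_\om>0$ characterizes a two-sided observability inequality.
Theorem~\ref{t:nec} is a nonlinear counterpart of the necessity part of their result. The
preprint \cite{JG} states null controllability for linear equations whose kernel is a sum of
exponentials, provided that every point is visited.

The closest work is that of Kunisch and Souza \cite{KS}. For both models they prove
\emph{local} controllability to regular trajectories, for $N=1$ and an interval $\om(t)$ that
crosses the domain. Their proof uses a weight $\eta$ \cite[Lemma 1]{KS} such that, outside the
control region, $\eta_t$ does not vanish, is positive near $t=0$ and is negative near $t=T$.
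Urysohn's lemma, applied to the two parts of the complement where $\eta_t>0$ and $\eta_t<0$,
shows that such a region separates. Theorems~\ref{t:FN} and~\ref{t:RM}\,a) therefore contain
their result and remove its smallness assumption. We are not aware of an earlier global result
for \eqref{sys}. Recall that for a dissipative superlinear heat equation and a fixed region,
global null controllability in small time fails \cite{AT}.

When $\om$ separates, a cut-off argument is enough. In general there are three further
ingredients.
\begin{itemize}
\item \emph{Acting between two visits.} Suppose that an open set is visited twice. At the first
visit we can store any profile $u(x)$ in $w$, and at the second we can erase it. In between, it
acts in (FN) as a source $u(x)e^{-\kappa t}$. Rapid oscillations in $x$ and the cubic term then
produce sources $u(x)e^{-(2k+1)\kappa t}$, and these span a dense set. This is the saturation
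method of Agrachev and Sarychev \cite{AS}; see \cite{GHM,Ner,BDP} for parabolic equations with
polynomial nonlinearities and \cite{Shi} for a version with parameters. In those works the
nonlinearity generates new profiles in space. Here it generates new profiles in time.
\item \emph{From approximate to exact.} The sources just described are realized only
approximately. A compactness--uniqueness argument (see \cite{Ol} for this method in null
controllability) shows that finitely many of them correct the linearized problem. Schauder's
theorem then removes the error.
\item \emph{Absorbing layers.} In (RM) the stored profile is a potential instead of a source.
We use it as a barrier that damps the voltage.
\end{itemize}

Section~\ref{s:prel} collects two classical Carleman inequalities and the properties of
trajectories, and reduces \eqref{sys} to a scalar equation. Section~\ref{s:main} treats the
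linearized equation and then proves the theorems. Appendix~\ref{s:app} contains a unique
continuation property needed only for Theorem~\ref{t:RM}\,c).

\section{Preliminaries}\label{s:prel}

Let $\W=H^1(0,T;L^2(\Om))\cap L^2(0,T;H^2_\nu)$, and let $\W(t_1,t_2)$ be the same space on
$(t_1,t_2)$. Since $N\le3$, the space $\W$ embeds continuously in $C([0,T];H^1(\Om))$,
$L^2(0,T;L^\infty(\Om))$ and $L^{10}(Q)$, and compactly in $L^6(Q)$ and $C([0,T];L^2(\Om))$.
Moreover $\nabla y\in L^{10/3}(Q)$ for $y\in\W$. The semigroup $e^{-tA}$ is positive, preserves
constants, and satisfies $\|e^{-tA}\|_{L^p\to L^\infty}\le Ct^{-N/(2p)}$ for $t\le T$. We fix a
smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
$[\frac23,\infty)$.

\subsection{Carleman inequalities}

We only need inequalities for the heat operator, with no moving weight.

\begin{lemma}[{\cite[Chapter I, Lemma 1.2]{FI}}]\label{l:FI}
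Let $B\subset\Om$ be a ball, $0\le T_0<T$ and $\xi(t)=[(t-T_0)(T-t)]^{-1}$. There are $C>0$ and a
positive $\alpha\in C(\Ob)$ with $\max\alpha<2\min\alpha$ such that, for all $\varphi\in\W$,
\[
\int_{T_0}^T\!\!\int_\Om\xi^3e^{-2\alpha\xi}\varphi^2\le
C\int_{T_0}^T\!\!\int_\Om e^{-2\alpha\xi}|\varphi_t-A\varphi|^2
+C\int_{T_0}^T\!\!\int_B\xi^3e^{-2\alpha\xi}\varphi^2 .
\]
\end{lemma}

This is the Fursikov--Imanuvilov inequality with its two parameters $s,\lambda$ fixed. The weight
is $\alpha=s(e^{2\lambda\|\psi\|_\infty}-e^{\lambda\psi})$ with $\psi\ge0$, so that
$\max\alpha/\min\alpha<2$. If $N=1$ and $\sigma$ is only $C^1$, the variable
$\int\sigma^{-1/2}dx$ turns $A$ into $-\partial^2$ plus a bounded first order term, which the
inequality in \cite{FI} absorbs.

\begin{lemma}[{\cite[Theorem 3.1]{Y}}]\label{l:loc}
Let $U\subset\Om$ be open, let $d\in C^2(\overline U)$ satisfy $\nabla d\ne0$ on $\overline U$,
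and let $(t_1-\tau,t_1+\tau)\subset(0,T)$. Put
$\Phi=\exp\big(\lambda[d(x)-(t-t_1)^2/\tau^2]\big)$. For $\lambda$ large there are $C,s_0>0$
such that
\[
s^3\iint_Q e^{2s\Phi}u^2\le C\iint_Q e^{2s\Phi}|u_t-Au|^2
\]
for all $s\ge s_0$ and all $u\in\W$ with compact support in $U\times(t_1-\tau,t_1+\tau)$.
\end{lemma}

\subsection{Regularity of trajectories}\label{s:reg}

Let $(y,z)$ be the difference of two solutions with the same right-hand side. We have
$f'\ge-C$ and $|v_1w_1-v_2w_2|\le\|w_1\|_\infty|y|+\|v_2(t)\|_\infty|z|$. Hence Gronwall's lemma
gives
\begin{equation}\label{stab}
\sup_t\big(\|y(t)\|_{L^2}+\|z(t)\|_{L^2}\big)+\|\nabla y\|_{L^2(Q)}
\le C\big(\|y(0)\|_{L^2}+\|z(0)\|_{L^2}\big),
\end{equation}
where $C$ depends on $\|w_1\|_\infty$ and $\|v_2\|_{L^1(0,T;L^\infty)}$. In particular
solutions are unique.

\begin{propo}\label{p:traj}
For $(v_0,w_0)\in L^2(\Om)\times L^\infty(\Om)$ and $h=0$, system \eqref{sys} has a solution. It
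satisfies $|v|\le Ct^{-1/2}$ and $|w|\le C$, with $C$ independent of $v_0$ and uniform for $w_0$
bounded in $L^\infty$. Moreover $v\in\W(\tau,T)$ for every $\tau>0$, and
$w(t)-e^{-\kappa t}w_0\in H^2_\nu$ for every $t$.
\end{propo}

\begin{proof}
Suppose first that $v_0$ is bounded, so that a bounded solution exists for a short time. Let
$M(t)=\|w\|_{L^\infty(\Om\times(0,t))}$. In both models
\[
\operatorname{sign}(v)\,\I(v,w)\ge\tfrac b2|v|^3-C(1+|w|)^{3/2}.
\]
Comparison with a function of $t$ alone gives $|v(t)|\le(bt)^{-1/2}+C(1+M(t))^{1/2}$. The
second equation then gives $M\le\|w_0\|_\infty+C+C(1+M)^{1/2}$. This proves the two bounds and
global existence. For $v_0\in L^2(\Om)$ we pass to the limit, using \eqref{stab} and the energy
bound in $L^4(Q)$. Parabolic regularity gives $v\in\W(\tau,T)$.

Since $w$ is bounded, comparison also gives
$|v(t)|\le m:=\sup_{s>0}e^{-sA}|v_0|+C$. By the maximal theorem for symmetric diffusion
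semigroups \cite[Chapter III]{St}, $m\in L^2(\Om)$. Therefore
\[
\int_0^T|v|^3dt\le\int_0^\infty\min(m,Ct^{-1/2})^3\,dt=3C^2m\in L^2(\Om).
\]
Integrating the first equation against $e^{\kappa s}$, we find
$A\int_0^te^{\kappa s}v\,ds\in L^2(\Om)$. This is the last assertion.
\end{proof}

\subsection{Cut-off functions and reduction to a scalar equation}\label{s:red}

Let $\D=\{\phi\in H^2_\nu\cap C^1(\Ob):A\phi\in L^\infty(\Om)\}$. This is an algebra, it is
stable under composition with smooth functions, and its elements multiply $H^2_\nu$ into itself.
It is dense in $C(\Ob)$. Indeed, for continuous $k$ the function $(1+\eps A)^{-1}k$ belongs to
$\D$, by $W^{2,p}$ regularity, and tends to $k$ uniformly. Applying $\Theta$ to such
approximations and normalizing, we obtain partitions of unity in $\D$ subordinate to any finite
open cover of $\Ob$.

Let $\om$ satisfy Assumption~\ref{A}. By compactness we may shrink $\om$ to a finite union of
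boxes $O\times J$ with $\overline J\subset(0,T)$ that still satisfies Assumption~\ref{A}. If
$\om$ is connected, we keep it connected by adding finitely many boxes. We take $h=0$ before the
first box and after the last one, and we rename the remaining time interval $(0,T)$.

Let $(v^\circ,w^\circ)$ be the uncontrolled solution issued from the given data. Put
$(y^\circ,z^\circ)=(v^\circ-\bar v,w^\circ-\bar w)$, and let $(y_0,z_0)$ be its value at the new
origin of time. By Proposition~\ref{p:traj},
\[
v^\circ,\bar v\in\W\cap L^\infty(Q),\qquad w^\circ,\bar w\in L^\infty(Q),\qquad z_0\in H^2_\nu .
\]

Choose relatively open sets $O_1,\dots,O_n$ covering $\Ob$ and disjoint compact intervals
$J_1<\dots<J_n$ of positive length with $O_j\times J_j\subset\om$. Choose also a ball
$B\subset\Om$ and $T_0\in(\max J_n,T)$ with $B\times(T_0,T)\subset\om$. Let $\phi_j\in\D$ be a
partition of unity with $\operatorname{supp}\phi_j\subset O_j$. Let $H_j(t)$ be smooth and
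nondecreasing, equal to $0$ before $J_j$ and to $1$ after it. Set
\[
\chi(x,t)=\sum_j\phi_j(x)H_j(t).
\]
Then $\chi=0$ near $t=0$, $\chi=1$ for $t\ge T_0$, and $\operatorname{supp}\chi_t\subset\om$.

For $i<j$ we call $(O_i\cap O_j\cap\Om)\times(\max J_i,\min J_j)$ a \emph{gap}. Let $\Sigma$ be
the union of $\om$ and all gaps. If $(x,t)\in Q\setminus\Sigma$, the intervals $J_j$ with
$x\in O_j$ lie either all after $t$ or all before $t$. Accordingly
$Q\setminus\Sigma=Q_-\cup Q_+$, where
\begin{equation}\label{Qpm}
\chi=0\text{ near }\{x\}\times[0,t]\ \text{ if }(x,t)\in Q_-,\qquad
\chi=1\text{ near }\{x\}\times[t,T]\ \text{ if }(x,t)\in Q_+ .
\end{equation}

We define
\begin{align*}
Zy&=\gamma e^{-\kappa t}\Big[(1-\chi)\int_0^te^{\kappa s}y\,ds-\chi\int_t^Te^{\kappa s}y\,ds\Big],
\qquad \Z y=Zy+(1-\chi)e^{-\kappa t}z_0,\\
P(y)&=y_t+Ay+\I(\bar v+y,\bar w+\Z y)-\I(\bar v,\bar w).
\end{align*}

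\begin{lemma}\label{l:red}
If some $y\in\W$ satisfies $y(0)=y_0$, $y(T)=0$ and $P(y)=0$ a.e.\ outside $\om$, then the data
can be steered to $(\bar v,\bar w)$.
\end{lemma}

\begin{proof}
Let $m=z_0+\gamma\int_0^Te^{\kappa s}y\,ds\in H^2_\nu$. Then
$\Z y=e^{-\kappa t}\big(z_0+\gamma\int_0^te^{\kappa s}y\,ds-\chi m\big)$. Put
\[
v=\bar v+y-\gamma^{-1}e^{-\kappa t}\chi_t\,m\in\W,\qquad w=\bar w+\Z y .
\]
Then $w_t+\kappa w=\gamma v$, and $(v,w)$ has the required initial and final values. The
function $h=v_t+Av+\I(v,w)-I$ lies in $L^2(Q)$ and equals $P(y)$ outside
$\operatorname{supp}\chi_t$.
\end{proof}

The first candidate is $y^*=(1-\chi)y^\circ$. Its error is $g^*=P(y^*)$, that is,
\begin{equation}\label{gstar}
g^*=(1-\chi)(y^\circ_t+Ay^\circ)-(\chi_t+A\chi)y^\circ+2\sigma\nabla\chi\cdot\nabla y^\circ
+\I(\bar v+y^*,\bar w+\Z y^*)-\I(\bar v,\bar w).
\end{equation}
All terms except the one containing $\nabla y^\circ$ are bounded, so $g^*\in L^3(Q)$. By
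\eqref{Qpm}, the pair $(y^*,\Z y^*)$ equals $(y^\circ,z^\circ)$ near $Q_-$ and $(0,0)$ near
$Q_+$. Hence \emph{$g^*$ vanishes outside $\Sigma$}. The functions $y^*$, $\Z y^*$ and $g^*$
also vanish for $t\ge T_0$.

Finally, we fix $T_1\in(T_0,T)$ and a smooth function $\theta(t)$, equal to $1$ for $t\le T_0$
and to $0$ for $t\ge T_1$.

\section{Exact controllability to trajectories}\label{s:main}

\subsection{Controllability for the linearized equation}

\subsubsection{Weighted spaces}

Let $\alpha$ be given by Lemma~\ref{l:FI}, and fix $\alpha_0$ with
$\frac12\max\alpha<\alpha_0<\min\alpha$. Set
\[
\rho(x,t)=\exp\frac{\alpha(x)}{(T-T_0)(T-t)},\qquad
\rho_0(t)=\exp\frac{\alpha_0}{(T-T_0)(T-t)} .
\]
Both weights increase with $t$. They satisfy $\rho\le\rho_0^2$ and $(T-t)^{-k}\rho_0\le C_k\rho$
for every $k$. We use the following spaces, with their natural norms:
\begin{align*}
F&=\{G:(T-t)^{3/2}\rho\,G\in L^2(Q)\},\qquad H=\{h\in F:h=0\text{ outside }B\times(T_0,T)\},\\
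X&=\{y:\ y\in\W(0,T')\text{ for all }T'<T,\ y(0)=0,\ \rho y\in L^2(Q),\ y_t+Ay\in F\},\\
Y&=\{u:\ \rho u\in L^2(Q),\ \rho_0u\in L^6(Q)\}.
\end{align*}
The first three are Hilbert spaces. If $y\in X$, then $\rho_0y$ solves the heat equation with a
source in $L^2(Q)$, so $\rho_0y\in\W$. Thus $X\subset\W\cap Y$ continuously, and $y(T)=0$ for
$y\in X$.

For $t\ge T_0$, the value $Zu(t)$ involves only times later than $t$. For $t\le T_0$ the weights
are bounded. Hence
\begin{equation}\label{Zb}
\rho(x,t)\,|Zu(x,t)|\le C\int_0^T\rho(x,s)|u(x,s)|\,ds,
\end{equation}
and the same holds with $\rho_0$. So $Z$ is bounded on $Y$. Since $\rho\le\rho_0^2$,
multiplication of one, two or three elements of $Y$ is bounded into $F$. Consequently,
\begin{equation}\label{poly}
\parbox{0.85\textwidth}{\emph{a polynomial of degree at most three, with coefficients in
$L^\infty(Q)$ and no constant term, defines a smooth map from $Y^k$ to $F$.}}
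\end{equation}

\begin{lemma}\label{l:heat}
There is a bounded linear map $G\mapsto(y,h)$ from $F$ to $X\times H$ with $y_t+Ay-h=G$.
\end{lemma}

\begin{proof}
We follow \cite{FI}. Note that $(T-T_0)\xi=(t-T_0)^{-1}+(T-t)^{-1}$. We use Lemma~\ref{l:FI} for
$t\ge T_1$ and the energy estimate for the backward heat equation for $t\le T_1$. This gives,
for $\varphi\in\W$,
\[
\iint_Q\frac{\varphi^2}{(T-t)^3\rho^2}\le C\,\mathcal B(\varphi,\varphi),\qquad
\mathcal B(\varphi,\varphi):=\iint_Q\frac{|\varphi_t-A\varphi|^2}{\rho^2}
+\int_{T_0}^T\!\!\int_B\frac{\varphi^2}{(T-t)^3\rho^2}.
\]
In the completion of $\W$ for $\mathcal B$ there is therefore a unique $\hat\varphi$ with
$\mathcal B(\hat\varphi,\varphi)=\iint G\varphi$ for all $\varphi$. Put
$y=\rho^{-2}(A\hat\varphi-\hat\varphi_t)$ and
$h=-(T-t)^{-3}\rho^{-2}\hat\varphi\,1_{B\times(T_0,T)}$. Then
$\iint y(A\varphi-\varphi_t)=\iint(G+h)\varphi$ for all $\varphi\in\W$. So $y$ solves
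$y_t+Ay=G+h$ with $y(0)=0$. The bounds follow from
$\mathcal B(\hat\varphi,\hat\varphi)\le C\|G\|_F^2$.
\end{proof}

\subsubsection{Null controllability with finitely many additional sources}

\begin{propo}\label{p:lin}
Let $q_1,q_2\in L^\infty(Q)$ and $\LL y=y_t+Ay+q_1y+q_2Zy$. There are
$g_1,\dots,g_d\in L^\infty(Q)$, vanishing outside $\Sigma$ and near $t=T$, such that the map
\[
X\times H\times\R^d\to F,\qquad(y,h,\lambda)\mapsto\LL y-h-\sum_i\lambda_ig_i
\]
is onto. If $\om$ is connected, the $g_i$ can be chosen to vanish outside $\om$.
\end{propo}

\begin{proof}
\emph{Step 1: compactness.} Let $Ky=q_1y+q_2Zy$. By \eqref{Zb}, for every $\tau>0$,
\[
\|Ky\|_F\le C_\tau\|y\|_{L^2(Q)}+C\tau^{3/2}\|\rho y\|_{L^2(Q)} ,
\]
as one sees by splitting the integral at $t=T-\tau$. So $K:X\to F$ is compact. By
Lemma~\ref{l:heat}, the range $\mathcal R$ of $(y,h)\mapsto\LL y-h$ contains the range of a
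compact perturbation of the identity of $F$. Hence $\mathcal R$ is closed and has finite
codimension.

It remains to show that $\mathcal R$ and the allowed functions $g$ together span a dense
subspace of $F$. Let $\varphi$, with $(T-t)^{-3/2}\rho^{-1}\varphi\in L^2(Q)$, annihilate them.
Then $\varphi=0$ in $\Sigma$ (in $\om$, for the last assertion), and $\iint\varphi\,\LL y=0$ for
all $y\in X$. We must prove that $\varphi=0$. Put
\[
\psi=\gamma e^{\kappa t}\Big[\int_t^T(1-\chi)e^{-\kappa s}q_2\varphi\,ds
-\int_0^t\chi e^{-\kappa s}q_2\varphi\,ds\Big].
\]
Testing with functions $y$ that vanish near $t=T$, we obtain
\begin{equation}\label{adj}
\varphi_t-A\varphi=q_1\varphi+\psi,\qquad\psi_t=\kappa\psi-\gamma q_2\varphi ,
\end{equation}
where the first equation holds by transposition. Parabolic regularity gives
$\varphi\in\W(0,T')$ for all $T'<T$. If $\om$ is connected and $\varphi=0$ in $\om$, then
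$\varphi=0$ by Lemma~\ref{l:uc} in the appendix. From now on we assume that $\varphi=0$ in
$\Sigma$.

\emph{Step 2: $\varphi=0$ in $Q_-$.} Let $y\in\W$ with $y(0)=0$. Then $(1-\chi)y\in X$. By
\eqref{Qpm}, the function $\LL((1-\chi)y)$ vanishes in $Q_+$, and in $Q_-$ it equals
\[
y_t+Ay+q_1y+\gamma q_2\int_0^te^{-\kappa(t-s)}y\,ds .
\]
This forward problem is well posed, so the last expression is an arbitrary element of $L^2(Q)$.
Hence $\varphi=0$ in $Q_-$.

\emph{Step 3: backward uniqueness.} Now $\varphi=\chi\varphi$. So $\varphi$ vanishes near $t=0$,
and $|\psi|\le C\int_0^t|\varphi|\,ds$. We use a weight as in \cite{LP}. Fix $T'<T$ and a smooth
nonincreasing $\mu(t)$, equal to $1$ on $[0,T']$ and to $0$ near $T$. Let $\Phi=k(T-t)^2$ and
$u=e^\Phi\mu\varphi$. Since $u$ vanishes at both ends of $(0,T)$,
\[
\|u_t-(\Phi'+A)u\|^2_{L^2(Q)}\ge-2\iint_Qu_t\,(\Phi'+A)u=2k\|u\|_{L^2(Q)}^2 .
\]
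On the other hand, $u_t-(\Phi'+A)u=q_1u+e^\Phi\mu\psi+e^\Phi\mu'\varphi$. As $e^\Phi\mu$ is
nonincreasing, $e^\Phi\mu|\psi|\le C\int_0^t|u|\,ds$. Thus
\[
2k\|u\|^2_{L^2(Q)}\le C\|u\|^2_{L^2(Q)}+Ce^{2k(T-T')^2},
\]
with $C$ independent of $k$. Letting $k\to\infty$ gives $\varphi=0$ for $t<T'$.
\end{proof}

\subsection{Controllability for the FitzHugh--Nagumo model}

For (FN), adding a function $\eta$ to $y$ changes $P$ as follows, where $V=\bar v+y$:
\begin{equation}\label{expand}
P(y+\eta)=P(y)+\Lambda\eta+f'(V)\eta+\tfrac12f''(V)\eta^2,\qquad
\Lambda\eta:=\eta_t+A\eta+cZ\eta+b\eta^3 .
\end{equation}
We shall construct $\eta$ so that, outside $\om$ and in a weak sense, $\eta^2$ is small while
$\Lambda\eta$ is close to any prescribed source supported in $\Sigma$.

\subsubsection{Producing sources in the gaps}

Let $Er(t)=\int_0^te^{-(t-s)A}r(s)\,ds$. We introduce the seminorms
\[
\|r\|_*=\|E(1_{Q\setminus\om}\,r)\|_{L^\infty(Q)},\qquad[\eta]=\|\eta^2\|_*^{1/2}.
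\]
The operator $E$ is positive and $E1\le T$. So $[\,\cdot\,]$ satisfies the triangle inequality,
and for bounded $q$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{pos}
\|q\eta\|_*\le\sqrt T\,\|q\|_\infty[\eta],\qquad\|q\eta^2\|_*\le\|q\|_\infty[\eta]^2 .
\end{equation}
The $L^3$--$L^\infty$ bound for $e^{-tA}$ and H\"older's inequality in time give
$\|r\|_*\le C\|r\|_{L^3(Q)}$, because $N<4$. We also have
\begin{equation}\label{weak}
r_k\rightharpoonup0\ \text{ weakly-$*$ in }L^\infty(Q)\quad\Longrightarrow\quad\|r_k\|_*\to0 .
\end{equation}
Indeed, $e_k=E(1_{Q\setminus\om}r_k)$ tends to zero in $C([0,T];L^2(\Om))$ by compactness, and
for every small $\tau>0$ we have
$\|e_k\|_\infty\le\tau\|r_k\|_\infty+C\tau^{-N/4}\sup_t\|e_k(t)\|_{L^2}$.

Let $\mathcal C$ be the linear span of the products $u(x)p(t)$ with $u\in C_c^\infty(\Om)$ and
$p\in C_c^\infty(0,T_0)$. A \emph{family} is a continuous map from a compact set of parameters
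into a finite-dimensional subspace of $\mathcal C$. We call $g\in L^3(Q)$ \emph{attainable} if,
for all $R,\eps>0$, there is a family $(\eta_\mu)_{|\mu|\le R}$ with
\[
[\eta_\mu]\le\eps,\qquad\|\Lambda\eta_\mu+\mu g\|_*\le\eps\qquad\text{for }|\mu|\le R .
\]

\begin{lemma}\label{l:sum}
Let $(\eta_\lambda)$ be a family, $\mu(\lambda)$ a continuous real function, $g$ an attainable
function and $\eps>0$. Then there is a family $(\tilde\eta_\lambda)$ with
\[
[\tilde\eta_\lambda]\le[\eta_\lambda]+\eps,\qquad
\|\Lambda\tilde\eta_\lambda-\Lambda\eta_\lambda+\mu(\lambda)g\|_*\le\eps .
\]
The attainable functions form a closed linear subspace of $L^3(Q)$.
\end{lemma}

\begin{proof}
Let $M=\max_\lambda\|\eta_\lambda\|_\infty$. Let $(\eta'_\mu)$ be a family for $g$ with
$R\ge\max|\mu(\lambda)|$ and accuracy $\eps'$. Put
$\tilde\eta_\lambda=\eta_\lambda+\eta'_{\mu(\lambda)}$. We have
\[
\Lambda(\eta+\eta')-\Lambda\eta-\Lambda\eta'=3b\,(\eta^2\eta'+\eta\,\eta'^2).
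\]
By \eqref{pos}, the second quantity in the statement is at most
$\eps'+3b(M^2\sqrt T\eps'+M\eps'^2)$. It suffices to take $\eps'$ small. Applying this twice,
starting from the zero family, shows that linear combinations of attainable functions are
attainable. Closedness follows from $\|r\|_*\le C\|r\|_{L^3(Q)}$.
\end{proof}

\begin{propo}\label{p:sat}
Every $g\in L^3(Q)$ that vanishes outside $\Sigma$ is attainable.
\end{propo}

\begin{proof}
A function vanishing outside $\om$ is attainable with $\eta_\mu=0$. By linearity it is enough to
treat one gap $O\times J$, where $O=O_i\cap O_j\cap\Om$ and $J=(\max J_i,\min J_j)$. Recall that
$O\times(J_i\cup J_j)\subset\om$. Let $\mathcal P$ be the set of $p\in C^\infty(\overline J)$
such that $u(x)p(t)1_J(t)$ is attainable for all $u\in L^3(O)$, extended by zero. By
Lemma~\ref{l:sum}, $\mathcal P$ is a vector space, and it suffices to check this property for a
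dense set of functions $u$.

\emph{Step 1: $e^{-\kappa t}\in\mathcal P$.} Choose a smooth $\tilde p$ supported in
$J_i\cup J_j$ with
\[
\gamma\int_{J_i}e^{\kappa t}\tilde p\,dt=1=-\gamma\int_{J_j}e^{\kappa t}\tilde p\,dt .
\]
For $u\in C_c^\infty(O)$ let $\eta_\mu=-\mu c^{-1}u\tilde p$. This function is supported in
$\om$, so $[\eta_\mu]=0$. Since $\int_0^Te^{\kappa t}\tilde p\,dt=0$, we have
$Z\eta_\mu=\gamma\int_0^te^{-\kappa(t-s)}\eta_\mu\,ds$. Thus, outside $\om$,
\[
\Lambda\eta_\mu=cZ\eta_\mu=-\mu\,u\,e^{-\kappa t}1_J .
\]

\emph{Step 2: if $p\in\mathcal P$, then $p^3\in\mathcal P$.} Fix $u\in C_c^\infty(O)$ and
$R,\eps>0$. Extend $p$ to a smooth function $\tilde p$ supported in $J_i\cup J\cup J_j$. Take
$\vartheta_0\in C_c^\infty(0,1)$ with $\int\vartheta_0=0$ and $\int\vartheta_0^3=-1/b$. For
$M\ge1$ let $\vartheta$ be the $1$-periodic function equal to $M^{1/3}\vartheta_0(Ms)$ on
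$(0,1)$. Then
\[
\int_0^1\vartheta=0,\qquad\int_0^1\vartheta^2=CM^{-1/3},\qquad b\int_0^1\vartheta^3=-1 .
\]
Put $u_k(x)=u(x)\vartheta(kx_1)$ and $\eta_\mu=\mu^{1/3}u_k\tilde p$, with the real cube root.
For fixed $M$ and $k\to\infty$ we have, weakly-$*$ in $L^\infty$,
\[
u_k\rightharpoonup0,\qquad u_k^2\rightharpoonup CM^{-1/3}u^2,\qquad bu_k^3\rightharpoonup-u^3 .
\]
The operator $Z$ commutes with multiplication by functions of $x$. Hence, outside $\om$,
\[
\Lambda\eta_\mu-\mu^{1/3}(Au_k)\,p1_J+\mu\,u^3p^31_J
=\mu^{1/3}u_k\,(\tilde p'+cZ\tilde p)+\mu\,(bu_k^3+u^3)\,p^31_J .
\]
We choose first $M$ and then $k$ large. By \eqref{weak} we obtain, for all $|\mu|\le R$,
\[
[\eta_\mu]\le\eps,\qquad
\big\|\Lambda\eta_\mu-\mu^{1/3}(Au_k)\,p1_J+\mu\,u^3p^31_J\big\|_*\le\eps .
\]
The function $(Au_k)p1_J$ is large, but it is now fixed, and it is attainable because
$p\in\mathcal P$. Apply Lemma~\ref{l:sum} to it with the coefficient $\mu^{1/3}$. We get a
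family with
\[
[\tilde\eta_\mu]\le2\eps,\qquad\|\Lambda\tilde\eta_\mu+\mu\,u^3p^31_J\|_*\le2\eps .
\]
So $u^3p^31_J$ is attainable. The cubes $u^3$ with $u\in C_c^\infty(O)$ are dense in $L^3(O)$,
and therefore $p^3\in\mathcal P$.

\emph{Step 3: density.} By polarization, $\mathcal P$ contains the product of any three of its
elements. It thus contains $e^{-(2l+1)\kappa t}$ for all integers $l\ge0$. Since $\kappa>0$,
these functions span a dense subspace of $C(\overline J)$, by the Weierstrass theorem. The
attainable functions form a closed subspace, so they include all of $L^3(O\times J)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:FN}}

\emph{Step 1: correcting small errors.} Let $V^*=\bar v+y^*\in L^\infty(Q)$. Take
$g_1,\dots,g_d$ from Proposition~\ref{p:lin} with $q_1=f'(V^*)$ and $q_2=c$. Consider the
equation
\begin{equation}\label{ift}
y_t+Ay+\theta'e+f(V^*+\theta e+y)-f(V^*)+cZ(\theta e+y)-h-\sum_i\lambda_ig_i=0 .
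\end{equation}
By \eqref{poly}, its left-hand side is a smooth map from $X\times H\times\R^d\times L^6(Q)$ to
$F$. It vanishes at the origin, where its derivative in $(y,h,\lambda)$ is onto. We apply the
implicit function theorem on the orthogonal complement of the kernel. This gives $\eps_0>0$ and
a continuous map $e\mapsto(y,h,\lambda)$, solving \eqref{ift} with $\|y\|_X\le1$ and
$|\lambda|\le1$, on the set
\[
\mathcal K=\{e:\|e\|_{L^\infty(Q)}\le\eps_0\}.
\]
We give $\mathcal K$ the topology of $L^6(Q)$, in which it is closed and convex.

Put $V=V^*+\theta e+y$. For $t<T_0$ we have $\theta=1$ and $h=0$, so
\[
y_t+Ay+f(V^*+e+y)=f(V^*)-cZ(\theta e+y)+\sum_i\lambda_ig_i,\qquad y(0)=0 .
\]
The right-hand side is bounded in $L^\infty$, uniformly in $e\in\mathcal K$, because
$X\subset L^2(0,T;L^\infty(\Om))$. Since $f(s)\to\pm\infty$ as $s\to\pm\infty$, the maximum
principle gives a constant $M$ with
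\begin{equation}\label{Vb}
|V|\le M\quad\text{in }\Om\times(0,T_0),\qquad\text{for all }e\in\mathcal K .
\end{equation}

\emph{Step 2: realizing the sources.} The functions $g^*,g_1,\dots,g_d$ are attainable by
Proposition~\ref{p:sat}. Given $\eps>0$, we apply Lemma~\ref{l:sum} $d+1$ times and obtain a
family $(\eta_\lambda)_{|\lambda|\le1}$ with
\[
[\eta_\lambda]\le\eps,\qquad
\Big\|\Lambda\eta_\lambda+g^*+\sum_i\lambda_ig_i\Big\|_*\le\eps .
\]
For $e\in\mathcal K$, let $\lambda$ and $V$ be as in Step 1 and put $\eta=\eta_\lambda$. Define
\[
r(e)=-1_{Q\setminus\om}\Big(g^*+\sum_i\lambda_ig_i+\Lambda\eta+f'(V)\eta
+\tfrac12f''(V)\eta^2\Big).
\]
This function vanishes for $t\ge T_0$, since the gaps and the support of $\eta$ lie in
$\{t<T_0\}$. By \eqref{pos} and \eqref{Vb},
\[
\|Er(e)\|_{L^\infty(Q)}\le\eps+C_M(\eps+\eps^2).
\]
The numbers $M$ and $\eps_0$ do not depend on $\eps$. We fix $\eps$ so that the right-hand side
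is at most $\eps_0$.

\emph{Step 3: fixed point.} The map $e\mapsto r(e)$ is continuous from $\mathcal K$ to $L^2(Q)$
and has bounded range. The operator $E$ is compact from $L^2(Q)$ to $L^6(Q)$. By Schauder's
theorem there is $e\in\mathcal K$ with $e=Er(e)$. In particular $e\in\W$, $e(0)=0$ and
$(\partial_t+A)(\theta e)=r(e)+\theta'e$. Let
\[
\hat y=y^*+\theta e+y+\eta\in\W .
\]
Then $\hat y(0)=y_0$ and $\hat y(T)=0$. By \eqref{ift} and \eqref{expand},
\[
P(\hat y)=g^*+r(e)+h+\sum_i\lambda_ig_i+\Lambda\eta+f'(V)\eta+\tfrac12f''(V)\eta^2 .
\]
This vanishes outside $\om$, by the definition of $r(e)$ and because $h$ is supported in
$B\times(T_0,T)$. Lemma~\ref{l:red} completes the proof.\qed

\subsection{Controllability for the Rogers--McCulloch model}

\begin{proof}[Proof of Theorem~\ref{t:RM}\,a)]
Here we keep the original $\om$ and $(0,T)$, and $(y^\circ,z^\circ)$ is again the difference
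between the uncontrolled solution and the trajectory. Approximate $\theta_0$ uniformly, within
$\frac14$, by a finite sum $\theta_1$ of products $\phi(x)p(t)$ with $\phi\in\D$ and $p$ smooth.
Put $\zeta=\Theta(\theta_1)$. Then $\zeta=0$ for $t\le\tau$, for some $\tau>0$, and $\zeta=1$
near $t=T$. Near each point outside $\om$, the function $\zeta$ is identically $0$ or
identically $1$. Set
\[
w=\bar w+(1-\zeta)z^\circ,\qquad v=\bar v+(1-\zeta)y^\circ-\gamma^{-1}\zeta_tz^\circ .
\]
Then $w_t+\kappa w=\gamma v$. By Proposition~\ref{p:traj} we have
$z^\circ\in H^1(\tau,T;H^2_\nu)$, so $v\in\W(\tau,T)$. Near each point outside $\om$, the pair
$(v,w)$ coincides with $(v^\circ,w^\circ)$ or with $(\bar v,\bar w)$. Hence
$h=v_t+Av+\I(v,w)-I$ is the required control.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RM}\,b)]
We return to the setting of Section~\ref{s:red}. Now $P(y)=y_t+Ay+f(y)+cy\Z y$.

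\emph{Step 1: the interval $(T_0,T)$.} Here $\Z y=Zy$ depends only on the values of $y$ on
$(T_0,T)$. For $e_0\in L^6(\Om)$ let $e(t)=e^{-(t-T_0)A}e_0$. We look for $y=\theta e+y'$, with
$y'\in X$ vanishing for $t\le T_0$, such that on $(T_0,T)$
\[
y'_t+Ay'+\theta'e+f(\theta e+y')+c\,(\theta e+y')Z(\theta e+y')=h,\qquad h\in H .
\]
The linearization at the origin is $(y',h)\mapsto y'_t+Ay'+ab\,y'-h$. By Lemma~\ref{l:heat},
applied after multiplication by $e^{abt}$, it maps onto the functions in $F$ that vanish for
$t<T_0$. By \eqref{poly} and the implicit function theorem, there is a solution with
$\|y'\|_X\le1$ that depends continuously on $e_0$, for $\|e_0\|_{L^6}\le\eps_0$. It satisfies
\[
y(T_0)=e_0,\qquad y(T)=0,\qquad\|y\|_{L^1(T_0,T;L^\infty)}\le C(1+\|e_0\|_\infty).
\]

\emph{Step 2: the absorbing layer.} Let $K,R\ge1$, and let $\zeta$ satisfy $|\zeta|\le R$ in
$\Om\times(0,T_0)$. On $(0,T_0)$ we solve
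\begin{equation}\label{layer}
y_t+Ay+f(y)+c\big(\zeta+Ke^{-\kappa t}\chi(1-\chi)\big)y=0,\qquad y(0)=y_0 .
\end{equation}
The maximum principle gives $|y|\le C\sqrt R$, with $C$ independent of $K$ and $R$. Testing with
$y$ gives $K\iint\chi(1-\chi)y^2\le C_R$. Testing with $\Theta(\chi)^2y$ gives
\[
\frac d{dt}\int_\Om\Theta(\chi)^2y^2\le C_R\int_\Om\Theta(\chi)^2y^2
+C\int_{\{1/3\le\chi\le2/3\}}y^2 .
\]
Since $\Theta(\chi)$ equals $0$ at $t=0$ and $1$ at $t=T_0$, it follows that
$\|y(T_0)\|_{L^2}^2\le C_R/K$. So $\|y(T_0)\|_{L^6}\le\eps_0$ once $K\ge K(R)$. We extend $y$ to
$(T_0,T)$ by Step 1 with $e_0=y(T_0)$. Then $y\in\W$ and $\|\Z y\|_\infty\le C\sqrt R$. Fix $R$
with $C\sqrt R\le R$, and take $K=K(R)$.

\emph{Step 3: fixed point.} The map $\zeta\mapsto\Z y|_{t<T_0}$ sends the set
$\{|\zeta|\le R\}$ into itself. It is continuous for the $L^2$ topology, by the energy estimate
for differences of solutions of \eqref{layer} and the bound on $|y|$. Its range is relatively
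compact, because $y$ stays bounded in $\W(0,T_0)$, and $y(T_0)$ stays bounded in
$H^1\cap L^\infty$ and hence in a compact subset of $L^6(\Om)$. Schauder's theorem gives a fixed
point $\zeta=\Z y|_{t<T_0}$.

Finally let $\eta=K\gamma^{-1}e^{-\kappa t}\chi_t(1-2\chi)\in\W$. It is supported in $\om$,
vanishes at $t=0$ and $t=T$, and satisfies $Z\eta=Ke^{-\kappa t}\chi(1-\chi)$. Therefore
$P(y+\eta)=0$ outside $\om$, and Lemma~\ref{l:red} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RM}\,c)]
Put $z^*=\Z y^*$. As $\delta\to0$, the functions $y^\circ$ and $z^\circ$ stay bounded in
$L^\infty(Q)$ by Proposition~\ref{p:traj}. By \eqref{stab}, the functions $y^\circ$,
$\nabla y^\circ$, $z^\circ$ and $z_0$ tend to zero in $L^2$. Recall that $y^*,z^*,g^*$ vanish for
$t\ge T_0$. Using \eqref{gstar}, we see that $(y^*,z^*,g^*)\to0$ in $Y\times Y\times F$. For
$y\in X$,
\[
P(y^*+y)=g^*+y_t+Ay+\I(\bar v+y^*+y,\bar w+z^*+Zy)-\I(\bar v+y^*,\bar w+z^*).
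\]
By \eqref{poly}, the right-hand side is a smooth function of $(y,y^*,z^*,g^*)$ with values in
$F$. Its derivative in $y$ at the origin is $\LL$, with $q_1=f'(\bar v)+c\bar w$ and
$q_2=c\bar v$. Since $\om$ is connected, Proposition~\ref{p:lin} provides functions $g_i$ that
vanish outside $\om$. For $\delta$ small, the implicit function theorem gives $(y,h,\lambda)$
with $P(y^*+y)=h+\sum_i\lambda_ig_i$. We conclude by Lemma~\ref{l:red}.
\end{proof}

\subsection{Necessity of the geometric condition}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Suppose that $(v_0,w_0)$ is steered to $(\bar v,\bar w)$, with $v_0,\bar v_0\in H^1(\Om)$. The
functions $w,\bar w$ are bounded and $f'\ge-C$. The usual estimate obtained by testing with $Av$
therefore gives $v,\bar v\in\W$. Let $y=v-\bar v$. The condition $w(T)=\bar w(T)$ reads
\begin{equation}\label{moment}
w_0-\bar w_0=-\gamma\int_0^Te^{\kappa t}y\,dt\in H^2_\nu .
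\end{equation}
Now let $v_0=\bar v_0$ and $w_0=\bar w_0+\mu z_0$ with $\mu\ne0$. Since $y(0)=y(T)=0$,
\[
\mu Az_0=\gamma\int_0^Te^{\kappa t}\big(\I(v,w)-\I(\bar v,\bar w)-\kappa y\big)dt
-\gamma\int_0^Te^{\kappa t}h\,dt .
\]
The first integral belongs to $L^3(\Om)$, because $\W\subset L^{10}(Q)$. The second is bounded by
$Cm_\om(x)^{1/2}\|h(x,\cdot)\|_{L^2(0,T)}$. Hence there is a constant $C$ such that, for every
measurable $S\subset\Om$,
\begin{equation}\label{S}
\|(1+A)z_0\|_{L^2(S)}\le C\Big(|S|^{1/6}+\sup_S m_\om^{1/2}\Big).
\end{equation}
By hypothesis there are sets $S_k$ with $0<|S_k|\le2^{-6k}$ on which $m_\om\le4^{-k}$. Take
\[
z_0=(1+A)^{-1}\sum_{k\ge1}k^{-2}|S_k|^{-1/2}1_{S_k}\in H^2_\nu .
\]
Then \eqref{S} would give $k^{-2}\le C2^{-k}$ for all $k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
Theorem~\ref{t:FN} shows that a) implies b), and b) clearly implies c). If a) fails, some
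$x_0\in\Ob$ is never visited. By Fatou's lemma,
\[
\limsup_{x\to x_0}m_\om(x)\le|\{t:(x_0,t)\in\overline\om\}|=0 ,
\]
so c) fails by Theorem~\ref{t:nec}. For (RM) we argue in the same way, using
Theorem~\ref{t:RM}\,b).
\end{proof}

\appendix
\section{Unique continuation from a connected region}\label{s:app}

Let $\om$ be connected and reduced as in Section~\ref{s:red}. Then $\om\cap Q$ is open and
connected, and its two projections are $\Om$ and $(0,T)$. The treatment of the integral term
below is the one that is usual for inverse source problems, see \cite{Y}.

\begin{lemma}\label{l:uc}
Let $(\varphi,\psi)$ solve \eqref{adj}, with $\varphi\in\W(0,T')$ for all $T'<T$. If
$\varphi=0$ in $\om$, then $\varphi=0$ in $Q$.
\end{lemma}

\begin{proof}
Let $\N$ be the largest open subset of $Q$ in which $\varphi$ vanishes. By \eqref{adj}, $\psi$
also vanishes in $\N$.

\emph{Step 1.} Let $D=B(x_0,R)\subset\Om$, let $J$ be an open interval and let $t_1\in J$.
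Suppose that $D\times\{t_1\}\subset\N$ and that $B(x_0,r)\times J\subset\N$ for some
$r\in(0,R)$. We claim that $D\times J\subset\N$.

Let $\tau=\operatorname{dist}(t_1,\partial J)$. For an integer $k\ge1$ and $\eps>0$ put
\[
d(x)=1-\Big(\frac{|x-x_0|}R\Big)^{2k},\qquad\ell=d(x)-\frac{(t-t_1)^2}{\tau^2},\qquad
u=\Theta(\ell/\eps)\varphi .
\]
The function $u$ has compact support in $U\times(t_1-\tau,t_1+\tau)$, where
$U=D\setminus\overline{B(x_0,r/2)}$, and $\nabla d\neq0$ on $\overline U$. Since
$\psi(\cdot,t_1)=0$ in $D$, we have $|\psi|\le C\big|\int_{t_1}^t|\varphi|\,dt'\big|$ there. Let
$\Phi=e^{\lambda\ell}$ be the weight of Lemma~\ref{l:loc}. The function
$e^{s\Phi}\Theta(\ell/\eps)$ is nonincreasing in $|t-t_1|$, so
\[
e^{s\Phi}\Theta(\ell/\eps)|\psi|\le C\Big|\int_{t_1}^te^{s\Phi}|u|\,dt'\Big| .
\]
The commutator of $\partial_t-A$ with $\Theta(\ell/\eps)$ is supported in $\{\ell\le\eps\}$.
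Lemma~\ref{l:loc} therefore gives
\[
s^3\|e^{s\Phi}u\|_{L^2(Q)}^2\le C\|e^{s\Phi}u\|_{L^2(Q)}^2+C\exp(2se^{\lambda\eps}).
\]
Letting $s\to\infty$, we find $\{\ell>\eps\}\subset\N$. Letting $\eps\to0$ and $k\to\infty$, we
get $D\times(t_1-\tau,t_1+\tau)\subset\N$. We may now repeat the argument with $t_1$ replaced by
any point of this interval. This exhausts $J$ and proves the claim.

\emph{Step 2.} Let $D\times J$ and $D'\times J'$ be subsets of $\N$ that intersect, where $D,D'$
are connected open sets and $J,J'$ are open intervals. Consider the set of $x\in D$ such that
$B(x,r)\times J'\subset\N$ for some $r>0$. It is open and nonempty. By Step 1, with
$t_1\in J\cap J'$, it is closed in $D$. Hence $D\times J'\subset\N$. By symmetry,
$(D\cup D')\times(J\cup J')\subset\N$.

Any two points $(x,t)$ and $(x',t')$ of $\om\cap Q$ are joined by a finite chain of such boxes
contained in $\om$. By induction along the chain, $(x,t')\in\N$. Thus $\N=Q$.
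\end{proof}

\end{document}
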